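# Optimal Readout of a ⁴⁰Ca⁺ Spin Qubit by Shelving with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error with which the spin qubit of a single ⁴⁰Ca⁺ ion can be read by electron shelving, and give a scheme that reaches it. With a shelf decay rate $\gamma$ and a net count rate $R$, no analysis of the fluorescence record can beat an error of about $(\gamma/2R)\ln(R/\gamma)$, a limit already reached in experiment. Exchanging the bright and shelved populations by feedback removes the logarithm. The error then approaches $\gamma/I$, where $I$ is the relative entropy rate of dark with respect to bright counts, and no run is discarded. We prove that no adaptive control of the electronic state does better to leading order in $\gamma/I$. At published ⁴⁰Ca⁺ count rates the limit falls from $8.6\times10^{-5}$ to $1.6\times10^{-5}$. An explicit sequence with assumed pulse errors of 0.5% has an error of at most $4.3\times10^{-5}$. All results are theoretical.

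## 1. Introduction

Scalable quantum information processing needs accurate single-shot measurements. Poschinger et al. [1] realized a qubit in the two Zeeman ground states of ⁴⁰Ca⁺ in a micro trap, with an efficiency of 99.5% for initialization and readout. They transferred one spin state to the metastable D$_{5/2}$ level and then counted fluorescence photons.

Later experiments have refined this method. Errors of $1.1\times10^{-3}$ have been reported for spin qubits in ⁸⁸Sr⁺ [2] and in a recent ion processor [3]. Myerson et al. read the optical qubit of ⁴⁰Ca⁺ with an error of $0.87(11)\times10^{-4}$ [4]. In Ba⁺, whose shelf lives for 30 s, the combined preparation and readout error has reached $9.0\times10^{-5}$ [5] and recently $5.3\times10^{-5}$ [6]. It is $5(4)\times10^{-6}$ if flagged runs are discarded [7]. In [3,4,7] the main remaining error is decay of the shelf during detection.

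Here we show that most of this decay error can be avoided without collecting more light, adding an ion or discarding data. We also determine how much of it is unavoidable. We report no experiment or simulation, and we do not improve the optical pumping, Raman gates or cooling of [1].

Section 2 describes the model. Section 3 compares the known readout schemes and derives the limit to be beaten. We present the feedback scheme in Sect. 4 and prove its optimality in Sect. 5. Section 6 treats imperfect pulses and gives numbers, and an outlook follows.

## 2. Model of the Apparatus

### 2.1 Levels and Laser Sources

The qubit states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ are the sublevels $m_J=\pm1/2$ of S$_{1/2}$. Light at 397 nm and 866 nm drives fluorescence within the *bright manifold*, formed by S$_{1/2}$, P$_{1/2}$ and D$_{3/2}$. A laser at 729 nm addresses single Zeeman components of the transition to D$_{5/2}$. All sublevels of D$_{5/2}$ decay at the rate $\gamma=(1.168\ \mathrm{s})^{-1}$ [4].

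We give each spin value its own shelf:

- The shelf of $\uparrow$ consists of $m_J=+5/2,+3/2,+1/2$, each reached from $|{\uparrow}\rangle$.
- The shelf of $\downarrow$ consists of $m_J=-5/2,-3/2,-1/2$, each reached from $|{\downarrow}\rangle$.

### 2.2 Ion Detection

We use the standard counting model [4]. Many photons are scattered for each one detected, so the light immediately erases all information within the bright manifold. Switching it on acts as

$$\rho\mapsto \mathrm{tr}(\Pi_B\rho)\,\sigma_B+\Pi_D\,\rho\,\Pi_D ,$$

where $\Pi_B$ and $\Pi_D$ project on the bright manifold and on D$_{5/2}$, and $\sigma_B$ is the fluorescing steady state. Counts are Poissonian, with rate $R_B$ for a bright ion and $R_D$ for a shelved one, where $R_B>R_D>0$. A decay puts the ion in $\sigma_B$. We write

$$R=R_B-R_D,\qquad \lambda=\frac{R_B}{R_D},\qquad I=R-R_D\ln\lambda,\qquad x=\frac{\gamma}{I}. \tag{1}$$

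The quantity $I>0$ is the relative entropy per unit time of the dark counts with respect to the bright counts. It tends to $R$ as the background vanishes.

A *readout scheme* may interrupt the detection and apply any quantum channel to the electronic state, finitely often in any finite time. The channels and their timing may depend on all previous counts. The scheme must stop with probability one and report a spin value. Its error $\epsilon$ is the probability of a wrong report, averaged over the two inputs. We denote the infimum of $\epsilon$ over all schemes by $\epsilon_{\rm opt}$.

## 3. Readout Schemes and Arguments for Feedback

In *passive readout*, one spin state is shelved and no further pulses are applied. The record is analysed by a threshold [1,6] or by maximum likelihood [4,8], possibly with adaptive stopping [4,9]. Its error is known to carry a logarithmic factor [10], and the exact passive optimum for a Gaussian signal was obtained recently [11]. For photon counting with $R>\gamma$, every passive scheme obeys

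$$\epsilon\ \ge\ \epsilon_{\rm pas}=\frac12\left[1-\left(\frac{\gamma}{R}\right)^{\gamma/(R-\gamma)}\right]\simeq\frac{\gamma}{2R}\ln\frac R\gamma . \tag{2}$$

We include the elementary derivation because (2) is our benchmark. Background counts can be added to a clean record afterwards, so it suffices to treat the rates $R$ and $0$. Imperfect shelving only mixes the two hypotheses, so we take it to be perfect. After the first count the ion is bright in either case, and only the time of that count matters.

The probabilities of no count up to time $t$ are

$$S_B=e^{-Rt},\qquad S_D=\frac{Re^{-\gamma t}-\gamma e^{-Rt}}{R-\gamma}.$$

The corresponding densities cross once, at $t_*=\ln(R/\gamma)/(R-\gamma)$. Hence $1-2\epsilon\le S_D(t_*)-S_B(t_*)=e^{-\gamma t_*}$, which is (2). For the rates of [4] the bound is $0.86\times10^{-4}$, so that experiment already exhausts passive readout.

A second option is *post-selection*. Several detections separated by fixed pulses are compared, and inconsistent runs are dropped [7,12]. A third is repeated readout through an *ancilla ion* [13], which requires entangling operations.

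We choose *feedback on a single ion*. Geller et al. [14] formulated readout with adaptively chosen permutations of levels. They optimized the policy numerically for six time bins in ⁹Be⁺, where the gain was moderate, and in a three-state model. Here we solve the shelving problem analytically, in continuous time and for arbitrary channels.

The origin of the logarithm in (2) shows why feedback should help. A passive scheme must wait until $t_*$ before it can report a dark ion, and decays throughout this wait cause errors. Yet after a few times $1/R$ without a count, the ion is already probably shelved. If the populations are then exchanged, the remaining evidence is collected from a bright ion, whose signal is not affected by shelf decay.

This rule has classical precedents. Switching whenever the favoured hypothesis changes is the principle of the Dolinar receiver [15]. With decay ignored, minimizing the time spent in the shelf is a two-armed bandit problem of the kind treated by Feldman and by Presman and Sonin [16]. Our stopping rule is Wald's [17]. What we add is the removal of the logarithm from the readout error, a matching bound that includes decay and quantum control, and an error budget for imperfect pulses.

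## 4. Spin Readout with Feedback

### 4.1 Readout Sequence

At each moment one spin value is the *candidate*. If the candidate is correct, the ion is bright. Otherwise the ion is in the shelf of the other value. An *exchange* moves the bright population into the candidate's shelf and then empties the other shelf into the bright manifold.

The controller stores one number $Z$ and uses two thresholds $0<h<a$:

- **(a)** Shelve $|{\uparrow}\rangle$. Take $\downarrow$ as the candidate and set $Z=0$.
- **(b)** Detect fluorescence. Let $Z$ decrease at the rate $R$, and add $\ln\lambda$ at each count.
- **(c)** When $Z$ reaches $-h$, perform an exchange, change the candidate, set $Z=+h$ and return to (b).
- **(d)** When $Z\ge a$, stop and report the candidate.

Counts that arrive during an exchange, or during the feedback latency before it, are ignored.

### 4.2 Readout Error

Let $\epsilon_0$ be the failure probability of step (a), averaged over the inputs. Let $\epsilon_{\rm in}$ bound the probability that an exchange fails to leave a bright ion in its proper shelf. Let $\epsilon_{\rm out}$ bound the probability that it fails to leave a shelved ion bright. Both bounds include decay during the latency and the exchange, and must hold after any fault-free history.

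**Result 1.** *Put $N=1/[2(e^h-1)]$. The sequence uses at most $2N+\frac12=\frac12\coth(h/2)$ exchanges on average in the absence of faults, and its error satisfies*

$$\epsilon\ \le\ \frac{\gamma}{I}\,\frac h2\coth\frac h2\;+\;e^{-a}\;+\;\epsilon_0+N\epsilon_{\rm in}+\Big(N+\frac12\Big)\epsilon_{\rm out}. \tag{3}$$

*Proof.* Consider first an ideal run, without decays or failed pulses. Then $Z$ is exactly the log-likelihood ratio of the candidate against the other value. A record that ends with a given report is at least $e^a$ times more probable under the reported value than under the other. The ideal error is therefore at most $e^{-a}$.

While the ion is shelved, $Z$ has mean drift $-R+R_D\ln\lambda=-I$, so $Z+It$ is a martingale. Since $Z$ never falls below $-h$, optional stopping shows that a shelved period starting at $Z=z$ lasts on average at most

$$(z+h)/I. \tag{4}$$

While the ion is bright, $e^{-Z}$ is a martingale, because its relative drift is $R+R_B(\lambda^{-1}-1)=0$. A bright period starting at $Z=z$ therefore ends in an exchange with probability at most

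$$e^{-(z+h)}. \tag{5}$$

For the input $\downarrow$, the first bright period starts at $z=0$. Every other bright period, for either input, starts at $z=h$. By (5), the mean number of exchanges that shelve the ion is at most

$$\frac12\left(e^{-h}+e^{-2h}\right)\sum_{k\ge0}e^{-2hk}=N .$$

The mean number that retrieve it is at most $N+\frac12$, since half of the inputs start in the shelf. By (4), the mean detection time spent in the shelf is at most

$$T_D=\frac12\cdot\frac hI+N\cdot\frac{2h}{I}=\frac{h}{2I}\coth\frac h2 .$$

The run terminates, because there are finitely many exchanges and $Z$ has the positive drift $J=R_B\ln\lambda-R$ for a bright ion.

A real run can be coupled to an ideal run so that they agree until the first fault. The probability of a fault is at most the expected number of faults along the ideal run, namely $\gamma T_D+\epsilon_0+N\epsilon_{\rm in}+(N+\frac12)\epsilon_{\rm out}$. Adding $e^{-a}$ gives (3). ∎

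With perfect exchanges, the bound tends to $\gamma/I$ as $h\to0$ and $a\to\infty$. Most of the gain needs very few exchanges. For $h=2$, the first term is $1.31\,\gamma/I$ with at most 0.66 exchanges per readout on average.

The duration is bounded in the same way. In an ideal run, the log-likelihood ratio of the true value against the false one is unchanged by exchanges and never exceeds $a+\ln\lambda$. Its drift is $J$ for a bright ion and $I>0$ for a shelved one. The mean detection time is therefore at most

$$(a+\ln\lambda)/J+T_D. \tag{6}$$

## 5. Lower Bound for Arbitrary Control

A more elaborate scheme might use superpositions, partial transfers, optical pumping or further sublevels. None of these gives a further gain at leading order.

**Result 2.** *In the model of Sect. 2.2, with $x=\gamma/I$,*

$$x\,\big[1-(3+\ln\lambda)\,x\big]\ \le\ \epsilon_{\rm opt}\ \le\ x. \tag{7}$$

The upper bound follows from Result 1. For the lower bound, we construct a measure of the remaining distinguishability whose mean cannot grow under any scheme. Random choices made by a scheme can be held fixed.

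### 5.1 Conditional States

Let $Q$ be the law of a pure background record, a Poisson process of rate $R_D$. For the input $s$, let $\rho_s(t)$ be the conditional state after detection time $t$. We normalize it so that its trace is the likelihood of the record relative to $Q$.

The difference $\Delta=\rho_\uparrow-\rho_\downarrow$ evolves linearly. During detection it has the form $\beta\sigma_B+\Delta_D$, with $\Delta_D$ supported on D$_{5/2}$. Between counts,

$$\dot\beta=-R\beta+\gamma\,\mathrm{tr}\Delta_D,\qquad \dot\Delta_D=-\gamma\Delta_D, \tag{8}$$

apart from a unitary precession of $\Delta_D$ that does not affect its eigenvalues. At a count, $\beta$ is multiplied by $\lambda$.

Let $u\ge0$ and $w\ge0$ be the traces of the positive and negative parts of $\Delta$. Initially $u=w=1$. If the scheme stops at time $T$, then

$$2(1-2\epsilon)=E_Q[\mathrm{tr}\Delta(T);\ \text{report}\uparrow]-E_Q[\mathrm{tr}\Delta(T);\ \text{report}\downarrow]\le E_Q\big[\,|u-w|_T;\ T<\infty\big]. \tag{9}$$

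### 5.2 A Measure of Distinguishability

Set

$$\theta=\frac{x\lambda^{-x}}{1+x},\qquad C=\frac{2}{1+2\theta},\qquad g(r)=\min(r,1/r)^{\theta}.$$

Since $\theta\le x$, we have

$$\theta(1+\theta)\lambda^\theta I\le\gamma . \tag{10}$$

Define

$$V(u,w)=|u-w|+C\min(u,w)\,g(u/w),$$

with $V=|u-w|$ if $uw=0$. This function is symmetric. It equals $w\,v(r)$ with $r=u/w$ and

$$v(r)=\begin{cases}1-r+Cr^{1+\theta},& r\le1,\\ r-1+Cr^{-\theta},& r\ge1.\end{cases}$$

The choice of $C$ makes $v'$ continuous at $r=1$, and $v''$ is continuous there too. We need two inequalities.

First, $r^2v''(r)$ equals $C\theta(1+\theta)r^{1+\theta}$ for $r\le1$ and $C\theta(1+\theta)r^{-\theta}$ for $r\ge1$. Thus

$$0\le r^2v''(r)\le C\theta(1+\theta)\,g(r). \tag{11}$$

Second, for $r\ge1$ the partial derivatives satisfy

$$V_u+V_w=v+(1-r)v'=Cr^{-\theta}\,[1+\theta(1-1/r)].$$

By symmetry it follows that, for all $r$,

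$$V_u+V_w\ge C\,g(r). \tag{12}$$

### 5.3 Effect of Pulses and Detection

A channel preserves the trace $u-w$ and cannot increase the trace norm $u+w$. It therefore lowers $u$ and $w$ by the same amount, and by (12) it cannot increase $V$. This covers all control operations, as well as switching on the light.

Now consider detection. By symmetry we may take $\beta\ge0$. If $\beta=0$, we use the sign that it has immediately afterwards. Then $\beta\le u$, and the negative part of $\Delta$ lies entirely in D$_{5/2}$. Equation (8) gives

$$\dot u=-R\beta-\gamma w,\qquad \dot w=-\gamma w .$$

A count leaves $w$ unchanged and takes $u$ to $u+(\lambda-1)\beta=\mu u$, with $1\le\mu\le\lambda$. Note that $R\beta=R_D(\mu-1)u$. Under $Q$, counts occur at the rate $R_D$, so the mean rate of change of $V$ is

$$G=R_D\big[V(\mu u,w)-V(u,w)-(\mu-1)uV_u\big]-\gamma w\,(V_u+V_w). \tag{13}$$

If $uw=0$, then $\Delta$ is semidefinite and stays so, $V$ is linear in $\Delta$, and $G=0$. Otherwise, Taylor's formula with the substitution $y=r\xi$ turns the square bracket into

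$$w\int_r^{\mu r}(\mu r-y)\,v''(y)\,dy=w\int_1^\mu\frac{\mu-\xi}{\xi^2}\,(r\xi)^2v''(r\xi)\,d\xi .$$

We apply (11), use $g(r\xi)\le\lambda^\theta g(r)$ for $1\le\xi\le\lambda$, and enlarge $\mu$ to $\lambda$. The remaining integral is

$$R_D\int_1^\lambda\frac{\lambda-\xi}{\xi^2}\,d\xi=R_D(\lambda-1-\ln\lambda)=I .$$

Together with (12) and (10), this gives

$$G\le C\,w\,g(r)\,\big[\theta(1+\theta)\lambda^\theta I-\gamma\big]\le0 .$$

Hence $V$ is a nonnegative supermartingale under $Q$ for every scheme, with initial value $V(1,1)=C$. Since $|u-w|\le V$, optional stopping and (9) yield $2(1-2\epsilon)\le C$. Therefore

$$\epsilon\ \ge\ \frac{\theta}{1+2\theta}\ \ge\ \frac{x\lambda^{-x}}{(1+x)(1+2x)}\ \ge\ x\,[1-(3+\ln\lambda)x],$$

which proves (7). ∎

The bound also constrains post-selected schemes. Replacing each discarded run by a random guess shows that the probability of a wrong report plus half the discard probability obeys the same lower bound.

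## 6. Readout with Imperfect Pulses

### 6.1 Exchange via Optical Pumping

If each transfer relied on a single π pulse, the pulse error would enter (3) in first order. We avoid this by combining two established techniques. One is shelving into several sublevels in turn [1,5,6]. The other is repeated deshelving with intermediate pumping to D$_{3/2}$, as used in [18].

For the candidate $s$, an exchange has two stages.

1. **Shelving.** For each of the three sublevels in the shelf of $s$, pump the bright manifold into $|s\rangle$ with circularly polarized 397 nm light and 866 nm light. Then apply a 729 nm pulse to that sublevel.
2. **Retrieval.** Switch off the 866 nm light. For each sublevel of the other shelf, apply a 729 nm pulse and then 397 nm light, which parks the retrieved population in D$_{3/2}$. Run through this round three times.

The parked population starts to fluoresce when detection resumes. Step (a) of the readout consists of the three shelving pulses for $\uparrow$, without pumping.

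We make the following assumptions:

- Each transfer lasts at most $t_p$ and fails with probability at most $p$, *conditional on all earlier failures*. For shelving, this includes the pumping. The conditioning matters because thermal motion correlates pulse errors [6].
- After a parking pulse, the ion is in S$_{1/2}$ with probability at most $\delta$.
- The feedback latency is $\ell$, and the whole exchange lasts $t_s$.
- D$_{3/2}$ decays no faster than D$_{5/2}$, as is the case in Ca⁺ and Ba⁺.
- Each pulse drives only its own Zeeman component. We relax this in Sect. 6.2.

An ion that is to be shelved ends up in the wrong place only if all three transfers fail or if it decays. Thus

$$\epsilon_0\le\tfrac12\,(p^3+3\gamma t_p),\qquad \epsilon_{\rm in}\le p^3+\gamma t_s . \tag{14}$$

An ion that is to be retrieved may decay before the first stage ends, with probability at most $\gamma(\ell+3t_p)$. Otherwise, let $W_k$ be the shelf population after round $k$, with $W_0=1$. Each pulse leaves at most a fraction $p$ of the population in its sublevel. It can add only population that was in S$_{1/2}$ at its start or that decays there during the pulse, in total at most $\delta+\gamma t_p$. Hence $W_k\le pW_{k-1}+3(\delta+\gamma t_p)$, and

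$$\epsilon_{\rm out}\le\gamma(\ell+3t_p)+p^3+\frac{3(\delta+\gamma t_p)}{1-p}. \tag{15}$$

In the absence of decay and parking errors, pulse failures therefore contribute only in third order. The full exchange time $t_s$ enters (3) only with the small weight $N$.

### 6.2 Error Budget

As an example we assume $p=0.5\%$, $t_p=3\ \mu$s and $\ell=1\ \mu$s. Parking pulses of 7 µs then give $t_s=100\ \mu$s. For a parking rate $\kappa=3\ \mu\mathrm{s}^{-1}$, the rate equation gives $\delta\le e^{-21}+\gamma/\kappa\le\gamma\times1\ \mu$s.

With $h=2$ and $a=20$ we have $N=0.0783$. Equations (3), (14) and (15) then give

$$\epsilon\le\gamma\left(\frac{1.314}{I}+25.1\ \mu\mathrm{s}\right)+1.5\times10^{-7}. \tag{16}$$

**Table 1.** Readout errors evaluated from the formulas and rounded to two digits. The first row uses 50 and 5 counts in 3 ms [1]. The last row uses the lifetime of 30.1 s quoted in [6] and an assumed 30 and 2 counts in 300 µs. The two sides of (7) differ by less than 0.05% in every row.

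| Ion and count rates | $R_B$ (s⁻¹) | $R_D$ (s⁻¹) | Passive, lower bound (2) | Feedback, optimum (7) | Feedback with imperfect pulses, upper bound (16) |
|---|---|---|---|---|---|
| ⁴⁰Ca⁺, from [1] | 16 700 | 1 670 | $2.8\times10^{-4}$ | $7.7\times10^{-5}$ | $1.2\times10^{-4}$ |
| ⁴⁰Ca⁺, from [4] | 55 800 | 442 | $8.6\times10^{-5}$ | $1.6\times10^{-5}$ | $4.3\times10^{-5}$ |
| ¹³⁸Ba⁺, assumed | 100 000 | 6 670 | $2.6\times10^{-6}$ | $4.4\times10^{-7}$ | $1.6\times10^{-6}$ |

Feedback lowers the limit by factors of at least 3.6, 5.3 and 5.9. In every row, the sequence with imperfect pulses beats all passive schemes, even when those are granted perfect shelving and no background. By (6), the mean duration including exchanges is below 1.2 ms for the rates of [1], where 3 ms were used. It is about 0.2 ms for the rates of [4].

The last column requires good spectral selectivity. If a pulse drives a wrong Zeeman component with probability at most $\chi$, the bound grows by $\chi$ times the mean number of pulses. That number is at most $3+12(2N+\frac12)<11$. The advantage in the three rows survives for $\chi$ below $10^{-5}$, $3\times10^{-6}$ and $9\times10^{-8}$, respectively. Neighbouring components are 3.8 MHz apart at the field of 6.8 G used in [1], so shaped pulses and a suitable choice of field will be needed.

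The pulses must also be short compared with $1/I$. With the pulses of [6], which average 11 µs, our bound would no longer show an advantage in the barium row.

Finally, the table contains model values, whereas the errors quoted in Sect. 1 are measured. The model omits preparation errors, collisions, drifts of the count rates and non-Poissonian detector noise.

## 7. Outlook

The scheme can be tested with the laser wavelengths already used in [1], both helicities of the pump light and a real-time counter. Several ions require independent exchanges, for which separate zones of a segmented trap are a natural setting. Result 1 applies equally to other qubits whose counting readout is limited by a one-way decay and whose two states can be exchanged quickly.

According to Result 2, further progress at fixed count rates requires a resource outside the model. Candidates are a second ion [13], or the motion of the ion itself, as proposed for trapped electrons [19].
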